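\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}

\begin{document}
\title{$\VB$-algebroid morphisms via the tautological cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drummond, Jotz Lean and Ortiz which identifies morphisms of $\VB$-algebroids with morphisms of $2$-term representations up to homotopy. The fibre coordinates of a decomposed $\VB$-algebroid form a cocycle with values in its own representation, and the theorem follows by differentiating one identity between two such cocycles. No double vector bundle, representation or morphism is dualized, and the base manifolds may differ.
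\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie algebroid $A$ can act on a complex of vector bundles $C\to B$ in two ways. One is algebraic: a \emph{representation up to homotopy} \cite{ArCr12} is a differential $\D$ on the space of $A$-forms with values in $V=C_{[0]}\oplus B_{[1]}$. The other is geometric: a decomposed \emph{$\VB$-algebroid} is a Lie algebroid structure on $D=A\oplus B\oplus C\to B$ which is linear over $A$. Gracia-Saz and Mehta \cite{GrMe10} show that these are the same data. Drummond, Jotz Lean and Ortiz \cite[Theorem 4.11]{DJO15} show that the two notions of morphism also agree, and so obtain an equivalence of categories. Their proof takes six lemmas. It computes the differential of $D$ on each type of generator and recovers, one at a time, the duals of the equations satisfied by a morphism of representations.

\medskip

The shortest earlier argument known to us comes from Va\u{\i}ntrob's description of Lie algebroids and their modules in graded geometry \cite{Va97}. The forms on $D$ which are linear over $A$ make up a differential module; see \cite[\S\S3.5--3.6]{GrMe10}, \cite{Me14} and \cite[\S2.4]{BGV18}. To deduce the theorem, one identifies this module with $\Omega(A;V^*)$, checks that its differential is the dual of $\D$, and checks that pulling back linear forms is the transpose of the candidate morphism $\phi$. One then uses that transposition preserves and reflects cochain maps, and concludes by an argument on generators. Papantonis \cite[Proposition 8.5.3]{Pa21} passes through duals in this way for morphisms over a fixed Lie $n$-algebroid. Brahic and Frejlich \cite{BrFr26} take maps between the dual modules as the definition of a morphism.

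\medskip

The proof given here removes the passage to duals and back. The projections of $D$ to $B$ and to $C$ add up to a $V$-valued form $\tau$ on $D$, and the formulas defining the anchor and the bracket of $D$ say that $\D\tau=0$ (Lemma \ref{cocycle}). The formula for a morphism of double vector bundles $F\colon D\to D'$ says that $F^*\tau'=\phi\tau$. Therefore
\[
(\D F^*-F^*\D)\,\tau'=(\D\phi-\phi\D)\,\tau .
\]
The components of $\tau$ and $\tau'$ are coordinates. So the left side vanishes exactly when $F$ is a Lie algebroid morphism, and the right side exactly when $\phi$ is a morphism of representations. This is Theorem \ref{main}. It allows any map between the base manifolds, and the case of the identity is the theorem of \cite{DJO15}.

Some ingredients are not new. Testing a Lie algebroid morphism on generators is common to both proofs described above. Pairing with $\tau$ is the identification of $\Omega(A;V^*)$ with the linear forms, so Lemma \ref{cocycle}, which we prove directly, is a transposed version of the known description of their differential. It also extends the classical structure equations of a linear connection (Example \ref{classical}). A related description of multiplicative sections of $\VB$-groupoids as cocycles is due to Ortiz and Waldron \cite[Proposition 4.1]{OrWa17}. The simplification lies in differentiating $\tau$ itself. The dual differential, the transposed morphism and their sign rules are never constructed, and the equation $\D\phi=\phi\D$ is never split into its four parts. The only operation performed on representations is the pullback, which is needed to state the theorem anyway.

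\medskip

Sections 2 and 3 fix notation and introduce $\tau$. Section 4 contains the theorem and its proof. The appendix, which the proof does not use, confirms that our signs are those of \cite{DJO15}.

\section{Representations up to homotopy}

The definitions are those of \cite{ArCr12}, with the sign conventions of \cite{DJO15}.

\subsection{Definitions.}
Let $A\to M$ be a Lie algebroid with anchor $\rho_A$, and let $d_A$ be the differential on $\Omega(A)=\Gamma(\wedge^\bullet A^*)$ given by the Koszul formula. A vector bundle map $T\colon L\to A$ between Lie algebroids, over any base map, is a \emph{Lie algebroid morphism} if $d_LT^*=T^*d_A$.

Let $V=C_{[0]}\oplus B_{[1]}$ be a graded vector bundle over $M$, with $C$ in degree $0$ and $B$ in degree $1$. We give $\Omega(A;V)=\Gamma(\wedge^\bullet A^*\otimes V)$ the total grading.

\begin{definition}
A \emph{representation up to homotopy} of $A$ on $V$ is an operator $\D$ of degree one on $\Omega(A;V)$ with $\D^2=0$ and
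\[
\D(\alpha\wedge\omega)=d_A\alpha\wedge\omega+(-1)^{|\alpha|}\alpha\wedge\D\omega,
\qquad \alpha\in\Omega(A),\ \omega\in\Omega(A;V).
\]
A \emph{morphism} $V\Rightarrow W$ is an $\Omega(A)$-linear map $\phi\colon\Omega(A;V)\to\Omega(A;W)$ of degree zero for which $[\D,\phi]:=\D\phi-\phi\D$ vanishes.
\end{definition}

The \emph{structure operators} of $\D$ are the bundle map $\partial\colon C\to B$, the $A$-connections $\nabla$ on $C$ and $B$, and the form $K\in\Omega^2(A;\Hom(B,C))$ defined by
\[
\D c=\partial c+d_\nabla c,\qquad \D b=d_\nabla b+Kb,\qquad c\in\Gamma(C),\ b\in\Gamma(B).
\]
Likewise, if $W=C'_{[0]}\oplus B'_{[1]}$, an $\Omega(A)$-linear map $\phi$ of degree zero amounts to its \emph{components} $\phi_0\colon C\to C'$, $\phi_1\colon B\to B'$ and $\Phi\in\Omega^1(A;\Hom(B,C'))$, defined by $\phi c=\phi_0c$ and $\phi b=\phi_1b+\Phi b$. On an element $\beta+\gamma$ of total degree one, with $\beta\in\Gamma(B)$ and $\gamma\in\Omega^1(A;C)$, this gives
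\begin{align}
\D(\beta+\gamma)&=(d_\nabla\beta-\partial\gamma)+(d_\nabla\gamma+K\beta),\label{D1}\\
\phi(\beta+\gamma)&=\phi_1\beta+(\phi_0\gamma+\Phi\beta).\label{phi1}
\end{align}

\subsection{Pullbacks.}
Let $T\colon L\to A$ be a vector bundle map over $f\colon N\to M$. We write
\[
\Omega(L;V):=\Gamma(\wedge^\bullet L^*\otimes f^*V)=\Omega(L)\otimes_{C^\infty(M)}\Gamma(V)
\]
and $T^*(\alpha\otimes v)=T^*\alpha\otimes v$. A map $\phi$ as above extends to $\Omega(L;V)$ by $\phi(\eta\otimes v)=\eta\wedge T^*(\phi v)$. If $T$ is a Lie algebroid morphism, then $\D$ extends by
\begin{equation}\label{pull}
\D(\eta\otimes v)=d_L\eta\otimes v+(-1)^{|\eta|}\eta\wedge T^*(\D v),
\end{equation}
which is well defined since $d_Lf^*g=T^*d_Ag$ for $g\in C^\infty(M)$. This is the \emph{pullback} representation $T^!V$. Its structure operators are $f^*\partial$, the connection with $\nabla_Xv=\nabla_{T(X)}v$ for $v\in\Gamma(V)$, and $T^*K$. For $f=\id_M$ it is therefore the pullback of \cite[\S2.2]{DJO15}.

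By \eqref{pull}, pulling back in two stages is the same as pulling back along the composite. Both extensions commute with $T^*$, and hence
\begin{equation}\label{comm}
[\D,\phi](\eta\otimes v)=(-1)^{|\eta|}\eta\wedge T^*\big([\D,\phi]v\big).
\end{equation}

\section{Double vector bundles.}

\subsection{Preliminaries.}
Every double vector bundle with sides $A$, $B$ and core $C$ has a \emph{decomposition}, that is, an isomorphism with $D=A\oplus B\oplus C$ inducing the identity on $A$, $B$ and $C$ \cite[\S2.2]{GrMe10}. As in \cite{DJO15}, the theorem is stated after decompositions have been chosen.

The two vector bundle structures of $D$ are the pullback of $B\oplus C$ to $A$ and the pullback of $A\oplus C$ along $q\colon B\to M$. Sections of $D$ and forms on $D$ always refer to $D\to B$. The projection $p\colon D\to A$ is a fibrewise surjective vector bundle map over $q$, so $p^*$ is injective. For $a\in\Gamma(A)$, $c\in\Gamma(C)$ and $S\in\Gamma(\Hom(B,C))$, define sections of $D$ by
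\[
h(a)(b)=(a(m),b,0),\qquad \widehat c(b)=(0,b,c(m)),\qquad \widehat S(b)=(0,b,Sb),
\]
where $b\in B_m$. The sections $h(a)$ and $\widehat c$ span every fibre.

Let $D'=A'\oplus B'\oplus C'$ be a second double vector bundle, over $M'$. A \emph{morphism} $F\colon D\to D'$ over $f\colon M\to M'$ is a vector bundle map for both structures. Equivalently,
\begin{equation}\label{F}
F(a,b,c)=\big(F_\ver a,\ F_\hor b,\ F_cc+\Phi_ab\big),
\end{equation}
where $F_\ver$, $F_\hor$, $F_c$ are vector bundle maps over $f$ and $\Phi\in\Omega^1(A;\Hom(B,f^*C'))$.

\subsection{The tautological form.}
Put $V=C_{[0]}\oplus B_{[1]}$ and $W=C'_{[0]}\oplus B'_{[1]}$.

\begin{definition}
The \emph{tautological form} of $D$ is $\tau=\beta+\gamma\in\Omega(D;V)$, where $\beta\in\Omega^0(D;B)$ and $\gamma\in\Omega^1(D;C)$ are given by
\[
\beta(b)=b,\qquad \gamma(a,b,c)=c .
\]
\end{definition}

Let $\phi\colon\Omega(A;V)\to\Omega(A;W)$ be the map with components $(F_c,F_\hor,\Phi)$, and extend it along $p$. In view of \eqref{phi1}, formula \eqref{F} reads
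\begin{equation}\label{related}
p'\circ F=F_\ver\circ p,\qquad F^*\tau'=\phi\tau .
\end{equation}

\section{$\VB$-algebroids and their morphisms.}

\subsection{$\VB$-algebroids.}
The $\VB$-algebroid \emph{associated} to a representation up to homotopy of $A$ on $V$ is the Lie algebroid $D\to B$ with anchor
\begin{equation}\label{anchor}
\begin{aligned}
\rho_D(h(a))\,q^*g&=q^*(\rho_A(a)g), &\qquad \rho_D(h(a))\,\ell_\psi&=\ell_{\nabla_a\psi},\\
\rho_D(\widehat c)\,q^*g&=0, & \rho_D(\widehat c)\,\ell_\psi&=q^*\langle\psi,\partial c\rangle,
\end{aligned}
\end{equation}
and bracket
\begin{equation}\label{bracket}
\begin{gathered}
{[h(a_1),h(a_2)]}=h([a_1,a_2])+\widehat{K(a_1,a_2)},\\
[h(a),\widehat c\,]=\widehat{\nabla_ac},\qquad [\widehat c_1,\widehat c_2]=0.
\end{gathered}
\end{equation}
Here $g\in C^\infty(M)$, $\ell_\psi$ is the linear function on $B$ given by $\psi\in\Gamma(B^*)$, and $\nabla_a\psi$ is the usual covariant derivative of $\psi$.

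By \cite{GrMe10}, every $\VB$-algebroid structure on $D$ with side $A$ has this form, for a unique representation. We need these formulas only as the definition of the correspondence; they are equations (4.1)--(4.3) of \cite{DJO15}.

The sections $h(a)$ and $\widehat c$ project under $p$ to $a$ and $0$. By \eqref{anchor} and \eqref{bracket}, their anchors and brackets project to those of their images. The Koszul formula then gives $d_Dp^*=p^*d_A$. So $p$ is a Lie algebroid morphism, and $\Omega(D;V)$ carries the differential of $p^!V$.

\subsection{The structure equation.}

\begin{lemma}\label{cocycle}
The tautological form is a cocycle: $\D\tau=0$.
\end{lemma}

\begin{proof}
By \eqref{D1}, we must show that
\begin{align}
\nabla_X\beta&=\partial\gamma(X),\label{s1}\\
\gamma([X,Y])&=\nabla_X(\gamma(Y))-\nabla_Y(\gamma(X))+K(pX,pY)\beta.\label{s2}
\end{align}
Since $\D\tau$ is a form, it suffices to take $X$ and $Y$ among the sections $h(a)$ and $\widehat c$. Note that $\gamma(h(a))=0$, $\gamma(\widehat c)=c$ and $\gamma(\widehat S)=S\beta$.

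Differentiating $\langle\psi,\beta\rangle=\ell_\psi$ gives
\[
\langle\psi,\nabla_X\beta\rangle=\rho_D(X)\ell_\psi-\langle\nabla_{pX}\psi,\beta\rangle .
\]
By \eqref{anchor}, this is $0$ for $X=h(a)$ and $\langle\psi,\partial c\rangle$ for $X=\widehat c$, which proves \eqref{s1}. By \eqref{bracket}, both sides of \eqref{s2} equal $K(a_1,a_2)\beta$ on $(h(a_1),h(a_2))$, both equal $\nabla_ac$ on $(h(a),\widehat c)$, and both vanish on $(\widehat c_1,\widehat c_2)$.
\end{proof}

\begin{example}\label{classical}
A linear connection on $B$ with curvature $R$ decomposes $D=TB$, with $C=B$, $\partial=\id_B$ and $K=-R$. Then $\gamma$ is the connection form, and the lemma is the classical pair of equations $d_\nabla\beta=\gamma$ and $d_\nabla\gamma=R\beta$.
\end{example}

\subsection{Morphisms.}
A \emph{$\VB$-algebroid morphism} is a morphism of double vector bundles which is also a Lie algebroid morphism.

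\begin{theorem}[{\cite[Theorem 4.11]{DJO15} when $f=\id_M$}]\label{main}
Let $D$ and $D'$ be the $\VB$-algebroids associated to representations up to homotopy $V$ of $A\to M$ and $W$ of $A'\to M'$. Let $F\colon D\to D'$ be a morphism of double vector bundles over $f\colon M\to M'$, written as in \eqref{F}. The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is a $\VB$-algebroid morphism;
\item[(ii)] $F_\ver$ is a Lie algebroid morphism, and the map $\phi$ with components $(F_c,F_\hor,\Phi)$ is a morphism $V\Rightarrow F_\ver^!W$.
\end{enumerate}
\end{theorem}

\begin{remark}
Fix $A$ and consider morphisms with $F_\ver=\id_A$. The maps $\phi$ and the maps \eqref{F} compose by the same rule, namely $(\phi_0'\phi_0,\ \phi_1'\phi_1,\ \phi_0'\Phi+\Phi'\phi_1)$. The theorem thus makes $V\mapsto D$ a fully faithful functor. It is essentially surjective by the results of \cite{GrMe10} recalled above. This is the equivalence of categories of \cite{DJO15}.
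\end{remark}

Both conditions in the theorem are local on $M$ and $M'$. We may therefore assume that $M'$ is a coordinate domain and that all bundles are trivial. Choose frames $(b_i)$ of $B$ and $(c_j)$ of $C$, and write $\beta=\sum y^i\otimes b_i$ and $\gamma=\sum\theta^j\otimes c_j$. The $y^i$ are the fibre coordinates of $B$, and the $\theta^j$ complete the pullback of a coframe of $A$ to a coframe of $D$. Collecting the two frames into one, we write
\[
\tau=\sum_r\tau^r\otimes v_r,\qquad\text{and likewise}\qquad \tau'=\sum_s\tau'^s\otimes w_s .
\]
Set $\delta=d_DF^*-F^*d_{D'}$, so that (i) means $\delta=0$.

\begin{lemma}\label{coords}
\leavevmode
\begin{enumerate}
\item If $\delta$ vanishes on $p'^*\Omega(A')$ and on every $\tau'^s$, then $\delta=0$.
\item If $\omega_r\in\Omega(A;W)$ and $\sum_r\tau^r\wedge p^*\omega_r=0$, then every $\omega_r$ vanishes.
\end{enumerate}
\end{lemma}

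\begin{proof}
(1) By hypothesis $\delta$ kills a coordinate system of $B'$ and a coframe of $D'$. For $g\in C^\infty(B')$ and $X\in D$ we have
$(\delta g)(X)=dg\big((F_\hor)_*\rho_DX-\rho_{D'}FX\big)$,
so $\delta$ kills all functions. Since
$\delta(\eta\wedge\zeta)=\delta\eta\wedge F^*\zeta+(-1)^{|\eta|}F^*\eta\wedge\delta\zeta$,
it kills all forms.

(2) Write the sum as $\sum y^i\,p^*\mu_i+\sum\theta^j\wedge p^*\nu_j$. Contraction with $\widehat c_j$ gives $\nu_j=0$. Evaluation at the point $b_i(m)\in B$ then gives $\mu_i(m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $p$ and $p'$ are Lie algebroid morphisms, \eqref{related} gives
\[
\delta\circ p'^*=p^*\circ(d_AF_\ver^*-F_\ver^*d_{A'}).
\]
Hence (i), like (ii), implies that $F_\ver$ is a Lie algebroid morphism, and we assume this from now on. Then $\delta$ vanishes on $p'^*\Omega(A')$, and $\Omega(D;W)$ carries the differential pulled back along $F_\ver\circ p=p'\circ F$. We have
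\begin{align*}
\sum_s\delta(\tau'^s)\otimes w_s
&=\D F^*\tau'-F^*\D\tau' &&\text{by \eqref{pull}}\\
&=\D\phi\tau-\phi\D\tau &&\text{by \eqref{related} and Lemma \ref{cocycle}}\\
&=\sum_r(-1)^{|\tau^r|}\,\tau^r\wedge p^*\big([\D,\phi]v_r\big) &&\text{by \eqref{comm}.}
\end{align*}
By Lemma \ref{coords}(1), the first sum vanishes if and only if $\delta=0$. By Lemma \ref{coords}(2), the last sum vanishes if and only if $[\D,\phi]v_r=0$ for all $r$. Since $[\D,\phi]$ is $\Omega(A)$-linear in the graded sense, this means $[\D,\phi]=0$.
\end{proof}

\begin{example}
Two decompositions of one $\VB$-algebroid differ by a $\VB$-algebroid isomorphism $(a,b,c)\mapsto(a,b,c+\Phi_ab)$. By the theorem, the two associated representations are isomorphic through the map with components $(\id_C,\id_B,\Phi)$. This recovers the rule of \cite{GrMe10} for a change of decomposition, which we did not use.
\end{example}

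\appendix
\section{The equations for the components of a morphism.}

Let $V$ and $W$ be representations up to homotopy of $A$, with structure operators $(\partial,\nabla,K)$ and $(\partial',\nabla,K')$. In the setting of Theorem \ref{main}, the second one is $F_\ver^!W$. We also write $\nabla$ for the induced connection on $\Hom(V,W)$. Let $\phi$ have components $(\phi_0,\phi_1,\Phi)$. For $c\in\Gamma(C)$ and $b\in\Gamma(B)$, with $d_\nabla b=\sum\alpha_k\otimes e_k$, the definitions give
\begin{align*}
\D\phi c&=\partial'\phi_0c+d_\nabla(\phi_0c),\\
\phi\D c&=\phi_1\partial c+\Phi\partial c+\phi_0d_\nabla c,\\
\D\phi b&=d_\nabla(\phi_1b)+K'\phi_1b+d_\nabla(\Phi b)-\partial'\Phi b,\\
\phi\D b&=\phi_1d_\nabla b+\textstyle\sum\alpha_k\wedge\Phi e_k+\phi_0Kb .
\end{align*}
Since $d_\nabla(\Phi b)=(d_\nabla\Phi)b+\sum\alpha_k\wedge\Phi e_k$, the equation $[\D,\phi]=0$ is equivalent to
\[
\phi_1\partial=\partial'\phi_0,\qquad
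\nabla\phi_0=\Phi\partial,\qquad
\nabla\phi_1=\partial'\Phi,\qquad
d_\nabla\Phi=\phi_0K-K'\phi_1 .
\]
These are equations (2.2)--(2.4) of \cite{DJO15}.

\end{document}
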